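\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ap}{\mathcal{A}_p}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\QD}{(\mathcal{QD})}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ln}{L}
\DeclareMathOperator{\U}{U}
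\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}

\title{The top degree of homology in Quillen's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20J05, 20D05, 20D30, 05E18}
\keywords{$p$-subgroups, Quillen's conjecture, Quillen dimension, components}

\begin{document}

\begin{abstract}
Let $G$ be a finite group with $O_p(G)=1$. Quillen's Conjecture, recently
proved, says that $\Ap(G)$ has nonzero reduced rational homology in some degree.
We determine the largest such degree, in terms of the components of $G$, for
every such group when $p\geq5$. The formula also holds for $p=3$, unless $G$
induces diagonal automorphisms on a component $\U_{3k}(2)$ or ${}^2E_6(2)$.
For $p\geq13$ we deduce a classification of the groups with the Quillen dimension
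property, and show that no subgroup of $G$ has homology in a higher degree than $G$
does. We also obtain a conditional formula and an unconditional lower bound
for all primes, including $p=2$.
\end{abstract}

\maketitle

\part{Introduction and quoted results}

\section{Introduction: Background and principal results}

The main theorem of Piterman and Smith \cite[Theorem~1.1]{PS} asserts that
certain homology is nonzero. Our aim is to replace that assertion by a formula for
the highest degree in which it is nonzero.

Let $G$ be a finite group and $p$ a prime. Write $\Ap(G)$ for the poset of
nontrivial elementary abelian $p$-subgroups of $G$, and $m_p(G)$ for the
$p$-rank. The rational form of Quillen's Conjecture \cite[2.9]{Qui78} reads:

\medskip
\noindent(H-QC)\quad If $O_p(G)=1$, then $\tilde H_*(\Ap(G),\QQ)\neq0$.
\medskip

\noindent
Aschbacher and Smith \cite{AS93} proved (H-QC) for $p>5$, under a hypothesis on
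unitary components, and \cite{PS} extended their theorem to all odd $p$.
D\'iaz Ramos \cite{DR} then verified the unitary hypothesis. For $p=2$, the
reductions of Piterman \cite{Pit26} were completed in the recent preprint
\cite{OAI}, which proves (H-QC) for all primes. These arguments go through a minimal
counterexample, and they do not locate the homology of a general group.

\subsection*{A formula for the top degree}

Put $\HH_n(G):=\tilde H_{n-1}(\Ap(G),\QQ)$ and
\[ h(G):=\sup\{n : \HH_n(G)\neq0\}. \]
Thus $h(G)\leq m_p(G)$, a $p'$-group has $h(G)=0$, and (H-QC) says that
$h(G)\neq-\infty$ when $O_p(G)=1$. The \emph{Quillen dimension property} $\QD_p$ is
the equality $h(G)=m_p(G)$. It holds for $p$-solvable groups with $O_p(G)=1$.
By contrast, for a group of Lie type in characteristic $p$, the number $h(G)$ is the
Lie rank. Our formula combines these two cases.

To each simple group $L$ of order divisible by $p$ we assign a \emph{type}, (C) for
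``constant'' or (R) for ``rank'', and a normal subgroup $\Phi_L$ of $\Aut(L)$. We use the
first row of the following table that applies.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|p{6.1cm}|c|p{2.7cm}}
row & $p$ & $L$ & type & $\Phi_L$\\ \hline
(1) & any & Lie type in characteristic $p$ & (C) & type-preserving automorphisms\\ \hline
(2) & $11$ & $J_4$ & (C) & $L$\\
    & $7$ & $\mathbb{M}$ & & \\
    & $5$ & ${}^2F_4(2)'$, $\Sz(32)$, ${}^2F_4(32)$, McL, Ly, HN, $\mathbb{B}$, $\mathbb{M}$ & & \\ \hline
(3) & $3$ & alternating, sporadic, or Lie type over $\FF_2$ (including ${}^2F_4(2)'$) & (C) & $L$\\ \hline
(4) & $3$ & $\Ln_3(4)$ & (C) & $\Aut(L)$\\ \hline
(5) & $3$ & $\Ln_2(8)$, $\U_n(8)$, $\Sp_{2n}(8)$, $\Omega^+_{4k}(8)$, $\Omega^-_{4k+2}(8)$,
 $G_2(8)$, $F_4(8)$, ${}^2E_6(8)$, $E_7(8)$, $E_8(8)$ & (R) & $\Inndiag(L)$\\ \hline
(6) & odd & every other group & (R) & $\Aut(L)$
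\end{tabular}
\end{center}

\noindent
Here ``type-preserving'' means fixing every conjugacy class of parabolic subgroups. Row (1)
omits the derived groups $\Sp_4(2)'$, $G_2(2)'$, ${}^2F_4(2)'$ when $p=2$, and
${}^2G_2(3)'$ when $p=3$.

Suppose $O_p(G)=1$. A \emph{$p$-component} will mean, in this paper, a component $L$ of $G$
of order divisible by $p$. It receives the data of $L/Z(L)$. Define
\begin{align*}
N&:=\text{the product of the $p$-components of type (C)},\\
G_0&:=\{g\in G : g\text{ normalizes each $p$-component $L$ and induces on it an element of }\Phi_L\}.
\end{align*}

\begin{theorem}\label{main}
Let $p$ be odd and $O_p(G)=1$. If $p=3$, assume also:

\smallskip
\noindent\textup{(noDiag)}\quad $|\Aut_G(L):L/Z(L)|$ is prime to $3$ for each component $L$
with $L/Z(L)\cong\U_{3k}(2)$ or ${}^2E_6(2)$.
\smallskip

\noindent Then
\begin{equation}\label{formula}
 h(G)=m_p(G_0/N)+\sum_{L\textup{ of type (C)}}h(L).
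\end{equation}
\end{theorem}

Each $h(L)$ in the sum is a positive integer depending only on $L/Z(L)$ and $p$, and in row (1) it
is the Lie rank. So the theorem contains (H-QC) for these groups. For $p\geq5$ there is no
hypothesis beyond $O_p(G)=1$, and for $p\geq13$ only rows (1) and (6) occur.

For example, let $p\geq5$. Then $h(\Ln_2(p^p)\rtimes C_p)=2$ for a field automorphism, while
$h(\Ln_2(p)\wr C_p)=p$. Also $h(\SL_n(p))=n-1$, whereas
$h(V\rtimes\SL_n(p))=\lfloor n^2/4\rfloor$ for every faithful finite module $V$ of order prime to $p$.

\begin{corollary}\label{cor}
Let $p\geq13$ and $O_p(G)=1$.
\begin{enumerate}
\item $G$ has $\QD_p$ if and only if each component of Lie type in characteristic $p$ is,
modulo its center, $\Ln_2(p)$ or $\Ln_3(p)$.
\item For every subgroup $H\leq G$, we have $\tilde H_n(\Ap(H),\ZZ)=0$ for all $n\geq h(G)$.
In particular $h(G)=\max_{H\leq G}h(H)$.
\end{enumerate}
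\end{corollary}

Note that (H-QC) is just the inequality $h(1)\leq h(G)$ in part (2).

\subsection*{A version for all primes}

Theorem \ref{main} comes from a result valid for every prime. In Definition \ref{tame} we call a
$p$-component $L$ \emph{tame} if $\Aut_G(L)$ satisfies two conditions with respect to some choice of a type
and a subgroup $\Phi_L$. We then define $N$ and $G_0$ from these choices as above.

\begin{theorem}\label{general}
Let $p$ be any prime and $O_p(G)=1$. Let $W$ be the product of the $p$-components that are not tame.
\begin{enumerate}
\item If $W=1$, then \eqref{formula} holds.
\item If $W\neq1$, then $h(G)\geq h(C_G(W))+1$, and $h(C_G(W))$ is given by \eqref{formula}.
\end{enumerate}
\end{theorem}

The proof of part (2) quotes (H-QC), so for $p=2$ it depends on \cite{OAI}. Part (1), Theorem \ref{main} and
Corollary \ref{cor} do not use \cite{OAI}.

\begin{remark}[What is left open]
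One would like to know $h(G)$ for all $G$ and all $p$. We fall short of this in three respects.
For $p=3$ without (noDiag), we have only the bound in Theorem \ref{general}(2).
For $p=2$ we show tameness only for the components listed in Section \ref{sec:two}.
Finally, we do not evaluate the constants $h(L)$ in rows (2) and (3) in general. For $p\geq5$ there
are just ten of them.
\end{remark}

\begin{remark}[Strategy, and relation to earlier work]
The homology propagation of \cite{AS93,Pit21,PS} multiplies a cycle for an extension of one component by
an unspecified cycle for its centralizer, and so loses track of the degree. We instead construct a cycle
for $O_{p'}(G)$ and all the components at once. The new step is Proposition \ref{glue}, which combines
cycles for several factors when one $p$-group acts on them diagonally.

Several ingredients are borrowed. Products of cycles, and the extremal choice in Proposition \ref{choice}, adapt
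\cite[Lemma~0.27 and Proposition~1.7]{AS93}. Discarding centralizers with nontrivial $p$-core follows
\cite{Pit21,PS}. The filtration in Section \ref{sec:complex} is a form of the construction of Segev and Webb \cite{SW}.
When $G$ is almost simple of Lie type in characteristic $p$, formula \eqref{formula} is due to Piterman \cite{PitS},
following \cite[Theorem~6.6]{PS}. The dimension property for extensions of most simple groups is quoted from \cite{AS93,DR}.
\end{remark}

\begin{remark}[Organization of the paper]
Section \ref{sec:prelim} collects quoted results. Sections \ref{sec:complex} and \ref{sec:glue} contain the chain-level
methods, and Section \ref{sec:tame} proves Theorem \ref{general}. Section \ref{sec:lie} treats row (1) of the table,
and Section \ref{sec:odd} completes the proofs for odd $p$. Section \ref{sec:two} concerns $p=2$.
The verifications for rows (2)--(6) are in the Appendix.
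\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection*{Finite groups}

Elementary abelian subgroups are $p$-groups and may be trivial. We write $m(A)$ for the rank of such a group.
Simple groups are nonabelian, and are identified with their inner automorphism groups. A \emph{$p$-outer} of a simple
group $L$ is an elementary abelian $B\leq\Aut(L)$ with $B\cap L=1$. Then $LB$ is a \emph{$p$-extension} of $L$;
we allow $B=1$. For a component $L$ of $G$, we regard $\Aut_G(L)=N_G(L)/C_G(L)$ as a subgroup of $\Aut(L/Z(L))$.
Our reference for the simple groups is \cite{GLS}.

We often use three elementary facts. A $p$-group acting on a group of order divisible by $p$ centralizes an element of order $p$.
Factoring out a central $p'$-subgroup does not change $\Ap$. If $H\leq G$ and $h(H)=m_p(G)$, then $G$ has $\QD_p$,
since there are no boundaries in the top dimension.

\subsection*{Results on Quillen's Conjecture}

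\begin{theorem}\label{known}
\begin{enumerate}
\item If $O_p(G)\neq1$, then $\Ap(G)$ is contractible \cite[2.4]{Qui78}.
\item If $G$ is $p$-solvable and $O_p(G)=1$, then $G$ has $\QD_p$ \cite[Theorem~8.2.12]{Smi}.
\item If $L$ is simple of order divisible by $p$, then $h(L)\geq1$ \cite{AK}.
\item If $G$ is of Lie type in characteristic $p$ and of Lie rank $r$, then $\HH_*(G)$ is concentrated in degree $r$,
where it has dimension $|G|_p$ \cite[3.1]{Qui78}.
\end{enumerate}
\end{theorem}

The next statement is a slightly weakened combination of \cite[Theorem~3.1]{AS93} (reproduced as \cite[Theorem~2.16]{PS})
and \cite[Theorem~B]{DR}.

\begin{theorem}\label{list}
Let $p$ be odd, $L$ simple of order divisible by $p$, and $Y$ a $p$-extension of $L$. Then $Y$ has $\QD_p$, except possibly in these cases:
\begin{enumerate}
\item[(a)] $L$ is in one of rows \textup{(1)--(4)}, other than $\Sz(32)$ and ${}^2F_4(32)$ in row \textup{(2)}.
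\item[(b)] $p=5$ and $L=E_8(q)$ with $q\equiv\pm2\pmod 5$.
\item[(c)] $Y\not\leq\Inndiag(L)$, and one of the following holds:
\begin{itemize}
\item $L={}^3D_4(q)$ with $q$ of order $3$ or $6$ mod $p$, or $L=E_8(q)$ with $q$ of order $8$ or $12$ mod $p$;
\item $p=5$ and $L=\Sz(32)$ or ${}^2F_4(32)$;
\item $p=3$ and $L$ is ${}^2F_4(q)$, $\Ln_2(8)$, or a group of Lie type over $\FF_8$ other than $\Ln_n(8)$.
\end{itemize}
\end{enumerate}
\end{theorem}

\part{Techniques for constructing cycles}

\section{A small chain complex, filtered by a normal subgroup}\label{sec:complex}

For a basis $x_1,\dots,x_m$ of an elementary abelian subgroup $E\leq G$, put
\[ [x_1,\dots,x_m]:=\sum_{\pi\in S_m}\operatorname{sgn}(\pi)\,
 \bigl(\gen{x_{\pi1}}<\gen{x_{\pi1},x_{\pi2}}<\dots<E\bigr). \]
This is an augmented $(m-1)$-chain of $\Ap(G)$, and we give it degree $m$. Its boundary is
$\sum_i(-1)^{i-1}[x_1,\dots,\widehat{x_i},\dots,x_m]$. Let $\St(E)$ be the $\QQ$-span of these chains, as the basis of $E$
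varies; in particular $\St(1)=\QQ$. Then
\[ K(G):=\bigoplus_E\St(E) \]
is a subcomplex of the augmented chain complex, with degrees shifted by one. Note that $\partial$ is injective on $\St(E)$ for $E\neq1$.

Filter both complexes by the rank of the last term of a chain. By the Solomon--Tits theorem, the part of the
graded complex belonging to $E$ has homology exactly $\St(E)$, of dimension $p^{m(m-1)/2}$. Hence $H_n(K(G))=\HH_n(G)$.

If $E$ and $F$ commute and $E\cap F=1$, the shuffle product of flags gives a map $\St(E)\otimes\St(F)\to\St(EF)$.
On symbols it is concatenation. So it is associative, and $\partial(xy)=(\partial x)y+(-1)^{m(E)}x\,\partial y$.

The following lemma is a case of the factorization at a modular element of a geometric lattice, due to
Stanley and Terao \cite{Sta,Ter}. We include the short proof.

\begin{lemma}\label{decomp}
Let $X\trianglelefteq G$. Multiplication is an isomorphism
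\[ \bigoplus_{A\cap X=1}\St(A)\otimes K(C_X(A))\longrightarrow K(G), \]
where $A$ runs over elementary abelian subgroups of $G$.
\end{lemma}

\begin{proof}
Fix $E$ and put $I=E\cap X$. The summands mapping into $\St(E)$ are the $\St(A)\otimes\St(I)$, for $A$ a complement to $I$ in $E$.
A shuffle of full flags of $A'$ and $I$ passes through a complement $A$ only if $A'=A$ and the steps in $A$ come first.
Thus the coefficients of the flags through $A$ recover the $A$-summand, and the map is injective. With $a=m(A)$ and $b=m(I)$,
there are $p^{ab}$ complements, and $ab+\binom a2+\binom b2=\binom{a+b}2$. So the dimensions agree.
\end{proof}

We call $m(A)$ the \emph{level} of the $A$-summand, relative to $X$. Filtering by level gives a spectral sequence
\begin{equation}\label{ss}
 E^1_{k,j}=\bigoplus_{A\cap X=1,\ m(A)=k}\St(A)\otimes\HH_j(C_X(A))\ \Longrightarrow\ \HH_{k+j}(G).
\end{equation}
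If a cycle $z$ has no terms of level above $k$, then its level-$k$ part defines an element of $E^1_{k,*}$. We call this
the \emph{leading class of $z$ at level $k$}.

\begin{lemma}\label{bound}
Suppose $m(A)+h(C_X(A))\leq n$ for all elementary abelian $A$ with $A\cap X=1$. Then $h(G)\leq n$, and an $n$-cycle with a nonzero
leading class is not a boundary.
\end{lemma}

\begin{proof}
The page $E^1$ vanishes in total degrees above $n$. The leading class of a cycle is a permanent cycle, and in total degree $n$
no differential can hit it.
\end{proof}

Take $G=H\times J$ and $X=J$ in \eqref{ss}. If $A\not\leq H$, its projection to $J$ is a nontrivial central $p$-subgroup of $C_J(A)$,
so $A$ contributes nothing. We recover the K\"unneth formula in this form:
\begin{equation}\label{kunneth}
 K(H)\otimes K(J)\to K(H\times J)\text{ is a quasi-isomorphism, and }h(H\times J)=h(H)+h(J).
\end{equation}

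\section{Combining cycles under a diagonal action}\label{sec:glue}

\begin{definition}
Let an elementary abelian group $B$ act on a group $X$. The pair $(X,B)$ is \emph{essential in degree $w$} if $K(X\rtimes B)$
contains a cycle of degree $m(B)+w$ whose leading class at level $m(B)$, relative to $X$, is nonzero.
\end{definition}

For $B=1$ this just says that $\HH_w(X)\neq0$. If $X$ is a $p'$-group and $B$ acts faithfully, then $(X,B)$ is essential in degree $0$,
by Theorem \ref{known}(2). The next lemma gives further examples.

\begin{lemma}\label{count}
If $|B|=p$ and $|X:C_X(B)|\cdot\dim\HH_w(C_X(B))>\dim\HH_w(X)$, then $(X,B)$ is essential in degree $w$.
\end{lemma}

\begin{proof}
The group $B$ has $|X:C_X(B)|$ conjugates $\gen{b_i}$ under $X$. So there are $w$-cycles $z_i\in K(C_X(b_i))$, not all boundaries in these complexes,
such that $\sum z_i=\partial y$ for some $y\in K(X)$. Use the cycle $\sum[b_i]z_i-y$.
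\end{proof}

\begin{proposition}\label{glue}
Let an elementary abelian group $A$ act faithfully on $X=X_1\times\dots\times X_t$, normalizing each factor. If $(X_i,A/C_A(X_i))$ is
essential in degree $w_i$ for each $i$, then $(X,A)$ is essential in degree $w_1+\dots+w_t$.
\end{proposition}

\begin{proof}
By induction we may take $t=2$. Put $A_i=C_A(X_i)$, so that $A_1\cap A_2=1$. We first cut the cycle for $X_2$ down to one involving only $A_1$.

\medskip\noindent\textbf{Claim.} There is a complement $D$ to $X_2A_1$ in $X_2A$ with the following property. For $J:=C_{X_2A_1}(D)$, the complex $K(J)$
has a cycle $z_2$ of degree $m(A_1)+w_2$ with nonzero leading class at level $m(A_1)$, relative to $C_{X_2}(D)$.

\medskip
Choose a complement $B$ to $A_2$ in $A$ with $A_1\leq B$. Then $X_2A=X_2B\times A_2$. Let $z\in K(X_2B)$ be a cycle showing that $(X_2,B)$ is essential in degree $w_2$.
Expand $z$ by Lemma \ref{decomp} relative to the normal subgroup $X_2A_1$. The part of highest possible level has the form
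\[ \sum_{D',i}x_{D',i}\,z_{D',i}, \]
where $D'$ runs over the complements to $X_2A_1$ in $X_2B$, and the $x_{D',i}$ form a basis of $\St(D')$. Since $z$ is a cycle, each $z_{D',i}$ is a cycle of
$K(C_{X_2A_1}(D'))$.

Now expand each $z_{D',i}$ relative to $C_{X_2}(D')$, and let $z'_{D',i}$ be its part of level $m(A_1)$. By associativity, the part of $z$ of level $m(B)$
relative to $X_2$ is $\sum x_{D',i}z'_{D',i}$. Its class is nonzero, so some $z'_{D',i}$ has nonzero class. Taking $z_2=z_{D',i}$ and $D=D'\times A_2$ proves the Claim.

\medskip
Put $H=X_1D$. As $X_2A_1$ centralizes $X_1$, we have $H\cong X_1\rtimes A/A_1$. Let $z_1\in K(H)$ be a cycle showing that this pair is essential in degree $w_1$.
The groups $H$ and $J$ commute and intersect trivially. So $z_1z_2$ is a cycle of $K(XA)$, of degree $m(A)+w_1+w_2$.

Its part of level $m(A)$ is indexed by the products $UV$, where $U$ is a complement to $X_1$ in $H$ and $V$ is a complement to $C_{X_2}(D)$ in $J$.
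The product determines its factors, since $U=UV\cap H$ and $V=UV\cap J$. Moreover $U$ induces on $X_2$ the same group as $D$, and $V$ centralizes $X_1$. Hence
\[ C_X(UV)=C_{X_1}(U)\times C_{X_2}(DV). \]
The map $\St(U)\otimes\St(V)\to\St(UV)$ is injective by Lemma \ref{decomp}. Together with \eqref{kunneth}, this shows that the leading class of $z_1z_2$
is the image of the tensor product of the two leading classes under an injective map. So it is nonzero.
\end{proof}

\part{Applying the techniques}

\section{Tame components and the proof of Theorem \ref{general}}\label{sec:tame}

\begin{definition}\label{tame}
Let $L$ be simple of order divisible by $p$, and let $L\leq\Phi\trianglelefteq\Lambda\leq\Aut(L)$. Choose a type, (R) or (C).
For a $p$-subgroup $B\leq\Phi$ put
\[ w_L(B):=m_p(C_L(B))\ \text{ in type (R)},\qquad w_L(B):=h(L)\ \text{ in type (C)}. \]
We say that $\Lambda$ is \emph{tame} of that type, with respect to $\Phi$, if both of the following hold.

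\smallskip\noindent
(Bound)\quad Every $p$-outer $B\leq\Lambda$ satisfies $m(B/B\cap\Phi)+h(C_L(B))\leq w_L(B\cap\Phi)$.

\smallskip\noindent
(Cycle)\quad In type (R): every $p$-extension of $L$ inside $\Phi$ has $\QD_p$. In type (C): every elementary abelian subgroup of $\Phi/L$
is the image of a $p$-outer $B$ such that $(L,B)$ is essential in degree $h(L)$.

\smallskip\noindent
A $p$-component $L$ of $G$ is \emph{tame} if $\Aut_G(L)$ is tame for some type and some $\Phi=\Phi_L$.
We choose these data compatibly along each $G$-orbit of components.
\end{definition}

In both types $w_L(B)\geq1$, and $w_L(B)$ does not decrease when $B$ shrinks. In type (R), (Bound) is automatic for $B\leq\Phi$.
Tameness passes to any group $\Lambda'$ between $L$ and $\Lambda$, with respect to $\Phi\cap\Lambda'$.

\subsection*{Reduction to simple components}

Assume $O_p(G)=1$. Let $X$ be the product of the tame $p$-components. Write $X=NE$, where $N$ and $E$ are the products of those of types (C) and (R).
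Let $G_0$ consist of the elements normalizing each tame $L$ and inducing on it an element of $\Phi_L$.

\begin{lemma}\label{reduce}
Let $Z=Z(XW)$, a $p'$-group, and $\bar G=G/Z$. Then $O_p(\bar G)=1$. The $p$-components of $\bar G$ are the simple images of those of $G$,
with the same induced automorphism groups. Moreover $h(G)\geq h(\bar G)$.
\end{lemma}

\begin{proof}
An element centralizing $XW/Z$ centralizes the perfect group $XW$. Let $Y/Z$ be $O_p(\bar G)$, or a component of $\bar G$ outside $XW/Z$.
Then $Y$ centralizes $XW$, so $Z\leq Z(Y)$. In the first case $Y=Z\times O_p(Y)=Z$. In the second case $[Y,Y]$ is a component of $G$ outside $XW$,
and so is a $p'$-group. This gives the first two statements.

An elementary abelian subgroup of $\bar G$ has a single $Z$-class of elementary abelian lifts $A$, and $N_Z(A)$ centralizes $A$.
So $K(\bar G)$ is the complex of $Z$-coinvariants of $K(G)$, which is a direct summand over $\QQ$.
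\end{proof}

The right side of \eqref{formula} is the same for $G$ and $\bar G$. It is also the same for $C_G(W)$ and $C_{\bar G}(\bar W)=C_G(W)/Z$.
Further, if $A\cap X=1$, then $C_{\bar X}(A)$ is a central $p'$-quotient of $C_X(A)$, by coprime action. So the upper bound that we shall get
from Lemma \ref{bound} is the same for $G$ and $\bar G$, while lower bounds lift by Lemma \ref{reduce}.
\emph{For the rest of this section we therefore assume that all $p$-components are simple.}

\subsection*{The upper bound}

For an elementary abelian $A\leq G_0$, let $w_L(A)$ be the value of $w_L$ on the image of $A$ in $\Phi_L$, and put
\[ s(A):=m(A)+\sum_{L\leq X}w_L(A)=m(A)+m_p(C_E(A))+h(N). \]

\begin{lemma}\label{orbits}
If $A\leq G$ is elementary abelian and $A\cap X=1$, then $m(A)+h(C_X(A))\leq s(A\cap G_0)$.
\end{lemma}

\begin{proof}
Let $L$ run over representatives of the $A$-orbits on the factors of $X$. Let $B_L$ be the image of $N_A(L)$ in $\Aut(L)$.
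Then $C_X(A)\cong\prod_LC_L(B_L)$. If some $B_L\cap L\neq1$, this group has a nontrivial central $p$-subgroup, and there is nothing to prove.
So assume that each $B_L$ is a $p$-outer.

Let $A_L\leq N_A(L)$ be the preimage of $B_L\cap\Phi_L$. As $A$ is abelian, $A_0:=A\cap G_0$ is the intersection of the $A_L$.
If the orbit of $L$ has length $p^k$, then (Bound) gives
\[ m(A/A_L)+h(C_L(B_L))\leq k+w_L(A_0)\leq p^kw_L(A_0). \]
The last expression is the contribution of that orbit to $s(A_0)$. Now sum over the orbits, using \eqref{kunneth} and $m(A/A_0)\leq\sum m(A/A_L)$.
\end{proof}

The same computation, with $m_p$ in place of $h$ and with $\Phi_L=\Aut(L)$ in type (R), proves:
\begin{equation}\label{rankeq}
\parbox{10.3cm}{If a normal subgroup of a group $\Gamma$ is a direct product of simple groups of order divisible by $p$,
then the subgroup normalizing every factor has $p$-rank $m_p(\Gamma)$.}
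\end{equation}

\begin{lemma}\label{value}
The maximum of $s(A)$, over elementary abelian $A\leq G_0$ with $A\cap X=1$, is $m_p(G_0/N)+h(N)$.
\end{lemma}

\begin{proof}
The product of $A$ with an elementary abelian subgroup of $C_E(A)$ meets $N$ trivially. So $s(A)\leq m_p(G_0/N)+h(N)$.

Conversely, let $Y/N\leq G_0/N$ be elementary abelian. For each factor $L$ of $N$, let $\rho_L:Y\to\Phi_L$ be the action. By (Cycle) there is a $p$-outer $B_L$ with
$LB_L=\rho_L(Y)$. Then $\bigcap_L\rho_L^{-1}(B_L)$ is a complement to $N$ in $Y$. Thus $G_0$ has an elementary abelian subgroup $\hat A$ of rank $m_p(G_0/N)$ with $\hat A\cap N=1$.

Let $A$ be a complement to $\hat A\cap X$ in $\hat A$. The projection of $\hat A\cap X$ to $E$ is injective, and its image is centralized by $A$.
So $s(A)\geq m(\hat A)+h(N)$.
\end{proof}

\subsection*{The construction of a cycle}

Put $O=O_{p'}(G)$ and $C=C_G(OX)$. Then $OX=O\times X$ and $XC=X\times C$. Let
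\[ \NC:=\{A\leq G\text{ elementary abelian} : A\cap XC=1,\ O_p(C_C(A))=1\}. \]
This set contains $1$. It is closed under taking subgroups: if $A'\leq A$ and $Q=O_p(C_C(A'))\neq1$, then $C_Q(A)$ is a nontrivial normal $p$-subgroup of $C_C(A)$.
Let $n$ be the maximum of $s(A)$ over the members $A$ of $\NC$ lying in $G_0$. By Lemma \ref{orbits},
\begin{equation}\label{nbound}
 m(A)+h(C_X(A))\leq n\quad\text{for all }A\in\NC.
\end{equation}

\begin{proposition}\label{choice}
There is $A\in\NC$ such that $(OX,A)$ is essential in degree $n-m(A)$.
\end{proposition}

\begin{proof}
Choose $A\in\NC$ in $G_0$ with $s(A)=n$, and with $m(A)$ minimal subject to this. We adjust $A$ at each factor of $X$ in turn.

Fix a factor $L$. Let $\rho:LA\to\Phi_L$ be the action, and put $Y=\rho(LA)$ and $k=m(Y/L)$. For a $p$-outer $B\leq Y$, put $A_B=\rho^{-1}(B)$.
This group embeds in $LA/L\cong A$, and
\[ m(A_B)=m(A)-k+m(B). \]
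Its image in $\Aut(L)$ is $B$. On $C$, and on each other factor of $X$, it induces a subgroup of the group induced by $A$, and the whole of that group if $m(B)=k$.
Also $A_B\cap XC=A_B\cap L=1$. Hence $A_B\in\NC$, $A_B\leq G_0$, and
\begin{equation}\label{exchange}
 s(A_B)\geq n-\bigl(k+w_L(A)\bigr)+\bigl(m(B)+w_L(B)\bigr).
\end{equation}

\medskip\noindent\textbf{Claim.} There is a $p$-outer $B\leq Y$ with $m(B)=k$ and $w_L(B)=w_L(A)$, such that $(L,B)$ is essential in degree $w_L(B)$.

\medskip
In type (C) this is (Cycle). In type (R), write $w=w_L(A)$. By \eqref{exchange} and the choice of $A$, every $p$-outer $B'\leq Y$ satisfies
\[ m(B')+m_p(C_L(B'))\leq k+w, \]
and the inequality is strict when $m(B')<k$. Let $B$ be a complement to $\rho(A)\cap L$ in $\rho(A)$. Then $Y=LB$ and $C_L(B)\geq C_L(\rho(A))$, so equality holds for $B$.
It follows that $m_p(Y)=k+w$, and that every elementary abelian subgroup of this rank maps onto $Y/L$.

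By (Cycle), $K(Y)$ has a nonzero cycle of degree $k+w$. It lies entirely at level $k$. Its leading class is nonzero, because $K_{w+1}(C_L(B'))=0$ for every complement $B'$.
This proves the Claim.

\medskip
Replace $A$ by $A_B$. This changes neither $s(A)$, nor $m(A)$, nor the groups induced on the other factors. After doing so for every $L$, each pair $(L,A/C_A(L))$ is essential in degree $w_L(A)$.
The pair $(O,A/C_A(O))$ is essential in degree $0$. Since $A\cap C=1$, the action of $A$ on $OX$ is faithful. Now apply Proposition \ref{glue}.
\end{proof}

\begin{proof}[Completing the proof of Theorem \ref{general}]
Take $A$ as in Proposition \ref{choice}. Then $A\cap OX=1$, and $K(OXA)$ has an $n$-cycle $z$ with nonzero leading class at level $m(A)$.
Levels and leading classes relative to $OX$ and to $X$ agree, because all $p$-elements of $OX$ lie in $X$.

\medskip\noindent\textbf{Case 1: $W=1$.}
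Here $F^*(G)\leq OX$, so $C\leq Z(F(G))$ is a $p'$-group. Thus $\NC$ consists of all elementary abelian subgroups meeting $X$ trivially.
By \eqref{nbound} and Lemma \ref{bound}, we get $h(G)=n$. By Lemma \ref{value}, $n$ is the right side of \eqref{formula}.

\medskip\noindent\textbf{Case 2: $W\neq1$.}
The group $C_C(A)$ has trivial $p$-core. Its order is divisible by $p$, since it contains $C_W(A)$. By (H-QC), $K(C_C(A))$ has a nonbounding cycle $y$ of some degree $j\geq1$.
We show that $\HH_{n+j}(G)\neq0$.

Apply Lemma \ref{decomp} to $X\times C$. By \eqref{kunneth}, the homology of $K(G)$ is that of the subcomplex
\[ \mathcal T=\bigoplus_{D\cap XC=1}\St(D)\otimes K(C_X(D))\otimes K(C_C(D)). \]
Filter $\mathcal T$ by the sum of the degrees in the first two factors. The rows of the first page are the complexes
\[ R_i=\bigoplus_{D\in\NC}\St(D)\otimes K(C_X(D))\otimes\HH_i(C_C(D)); \]
the other $D$ contribute nothing, by Theorem \ref{known}(1). By \eqref{nbound}, the proof of Lemma \ref{bound} applies to each $R_i$.
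So $R_i$ has no homology above degree $n$, and an $n$-cycle of $R_i$ with nonzero leading class is not a boundary.

Let $D\leq OXA$ be elementary abelian with $D\cap X=1$. As $A\cap XC=1$, we have $A\cap OXC=1$, so $OXA\cap XC\leq OX$. Hence $D\cap XC=1$.
Also $C_C(D)\geq C_C(A)$, with equality when $m(D)=m(A)$. Therefore $zy$ is a cycle of $\mathcal T$, and its image in $R_j$ has nonzero leading class.
It thus defines a nonzero permanent cycle in $E^2_{n,j}$. All columns of $E^2$ beyond $n$ vanish, so no differential hits it. This proves $h(G)\geq n+1$.

It remains to compare $n$ with $h(T)$, where $T=C_G(W)$. The $p$-components of the normal subgroup $T$ are the factors of $X$, and they are tame in $T$.
By Case 1, $h(T)=s(A')$ for some elementary abelian $A'\leq T\cap G_0$ with $A'\cap X=1$. Now $T\cap C=C_G(OXW)$ is a $p'$-group, as $F^*(G)\leq OXW$.
So $A'\cap XC=1$. Also $W$ is normal in $C_C(A')$ and $O_p(W)=1$, so $O_p(C_C(A'))$ centralizes $W$ and lies in $T\cap C$. Hence $A'\in\NC$, and $n\geq h(T)$.
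\end{proof}

\section{Components of Lie type in characteristic $p$}\label{sec:lie}

In this section $p$ is arbitrary. Let $N$ be a direct product of groups in row (1), and let $I$ be its set of conjugacy classes of maximal parabolic subgroups.
Then $|I|=h(N)$ is the sum of the Lie ranks.

\begin{lemma}\label{parabolic}
Let an elementary abelian group $A$ act on $N$, and let $A_1$ be the kernel of its action on $I$. For every subgroup $S\leq C_N(A)$,
\[ h(S)\leq|I/A|\leq|I|-m(A/A_1). \]
\end{lemma}

\begin{proof}
The second inequality holds because an orbit of length $p^k$ has $k\leq p^k-1$, and $m(A/A_1)$ is at most the sum of these $k$.

For the first, let $P$ be an $A$-invariant parabolic subgroup, possibly $N$. Let $U=O_p(P)$, and let $I_P\subseteq I$ be the set of nodes of its Levi factor.
We prove by induction on $|P|$ that $h(S)\leq|I_P/A|$ for all $S\leq C_{P/U}(A)$. We may assume $h(S)\geq1$.

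The poset of all nontrivial $p$-subgroups of $S$ is homotopy equivalent to $\Ap(S)$. Build it by adding subgroups $Q$ in decreasing order of size.
The link of $Q$ at the moment it is added is equivalent to $\Ap(N_S(Q)/Q)$; see \cite[2.1 and 6.1]{Qui78}. So there is a $p$-subgroup $Q\neq1$ with $h(S)\leq1+h(N_S(Q)/Q)$.
The right side is finite, so $Q=O_p(N_S(Q))$.

Start with the preimage of $Q$ in $P$, and iterate $R\mapsto O_p(N_N(R))$. By the Borel--Tits theorem \cite[Section~3.1]{GLS}, this ends at the unipotent radical $U'$ of a parabolic subgroup $P'$.
As $U'>U$, we have $P'<P$. By construction, $P'$ is $A$-invariant and contains the preimage of $N_S(Q)$. Further $N_S(Q)\cap U'/U$ is a normal $p$-subgroup of $N_S(Q)$ containing $Q$, so it equals $Q$.
Thus $N_S(Q)/Q$ embeds in $C_{P'/U'}(A)$. Since $I_{P'}$ is a proper $A$-invariant subset of $I_P$, induction completes the proof.
\end{proof}

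\begin{proposition}\label{lietame}
If $L$ is in row \textup{(1)}, then $\Aut(L)$ is tame of type \textup{(C)} with respect to $\Phi_L$.
\end{proposition}

\begin{proof}
Lemma \ref{parabolic} gives (Bound). The group $\Inndiag(L)/L$ has order prime to $p$, and $\Phi_L/\Inndiag(L)$ is cyclic \cite[Theorem~2.5.12]{GLS}.
So up to conjugacy $\Phi_L/L$ has at most one nontrivial elementary abelian subgroup. It is generated by the image of an automorphism $\varphi$ of order $p$ such that,
for $F=C_L(\varphi)$, the group $O^{p'}(F)$ is of Lie type in characteristic $p$, with the same Lie rank as $L$. See \cite[Propositions~4.9.1 and 4.9.2]{GLS} or \cite[Proposition~B.2]{PS}.

By Theorem \ref{known}(4) and Lemma \ref{count}, (Cycle) holds provided $|L:F|\,|F|_p>|L|_p$. If this fails, then $|L:F|$ is a power of $p$, so $L=FU$ for a $\varphi$-invariant Sylow $p$-subgroup $U$.
But then $[L,\varphi]=[U,\varphi]$ is a nontrivial normal $p$-subgroup of $L$, which is impossible.
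\end{proof}

\section{Proving the results for odd primes}\label{sec:odd}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{lietame} and \ref{table}, every $p$-component $L$ is tame, with the type in the table and with respect to $\Phi_L\cap\Aut_G(L)$. Apply Theorem \ref{general}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here $N$ is the product of the components in row (1). When computing $p$-ranks we may factor out the centers of the $p$-components.

(1) Suppose that each factor of $N$ is $\Ln_2(p)$ or $\Ln_3(p)$. Then $h(N)=m_p(N)$. By \eqref{rankeq}, and because $|\Aut(L):\Phi_L|$ is prime to $p$, we have $m_p(G)=m_p(G_0)$.
So $m_p(G)\leq m_p(G_0/N)+m_p(N)=h(G)$.

Conversely, let $L$ be any other factor of $N$, of Lie rank $r$ over $\FF_{p^f}$. By \cite[Theorem~3.3.3]{GLS}, $m_p(L)\geq fr$ and $m_p(L)>r$.
Take $\hat A$ as in the proof of Lemma \ref{value}. It acts on each factor $L'$ of $N$ trivially or by field automorphisms, so $m_p(C_{L'}(\hat A))\geq h(L')$. Hence
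\[ m_p(G)\geq m(C_{\hat A}(L))+m_p(L)+h(N)-r. \]
If $\hat A$ centralizes $L$, this exceeds $h(G)=m(\hat A)+h(N)$. Otherwise $C_{\hat A}(L)$ has index $p$ in $\hat A$, and $f\geq p$. Then $m_p(L)\geq r+2$, and again $m_p(G)>h(G)$.

(2) Let $G_1$ be the kernel of the action of $G$ on $I$. Applying \eqref{rankeq} to $G_1/N$ gives $m_p(G_1/N)=m_p(G_0/N)$.
Let $A\leq H$ be elementary abelian with $A\cap N=1$. By Lemma \ref{parabolic},
\[ m(A)+h(C_{H\cap N}(A))\leq m(A\cap G_1)+|I|\leq m_p(G_0/N)+h(N)=h(G). \]
Lemma \ref{bound}, applied to $H\cap N\trianglelefteq H$, gives $h(H)\leq h(G)$. Lemmas \ref{decomp}, \ref{bound} and \ref{parabolic} hold, with the same proofs, over any coefficient field.
So $\tilde H_n(\Ap(H),k)=0$ for all fields $k$ and all $n\geq h(G)$, which gives the integral statement.
\end{proof}

\section{Some results for the prime $2$}\label{sec:two}

Let $p=2$ and $O_2(G)=1$. A component $L$ is tame in each of the following cases:
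\begin{enumerate}
\item $L/Z(L)$ is in row (1), by Proposition \ref{lietame}. No restriction on graph automorphisms is needed.
\item Every involution of $\Aut_G(L)$ is inner. Take type (C) and $\Phi_L=L/Z(L)$, and use Theorem \ref{known}(3).
\item Every $2$-extension in $\Aut_G(L)$ has $\QD_2$. Take type (R) and $\Phi_L=\Aut_G(L)$. By \cite[Theorem~1.1]{Pit24},
this covers the exceptional groups of Lie type in characteristic at least $5$.
\end{enumerate}
So \eqref{formula} holds when all components are of these kinds, and Theorem \ref{general}(2) applies otherwise.
The cycles constructed in \cite{OAI} for classical groups are not claimed there to lie in the top dimension, so they do not establish (Cycle).

\appendix
\part{Appendix: the remaining simple groups}

\section{Tameness in rows (2)--(6)}

\begin{proposition}\label{table}
Let $p$ be odd and let $L$ be in one of rows \textup{(2)--(6)}. Then $\Aut(L)$ is tame with the data in the table, except possibly when $p=3$ and $L=\U_{3k}(2)$ or ${}^2E_6(2)$.
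In those cases, every $\Lambda$ with $|\Lambda:L|$ prime to $3$ is tame of type \textup{(C)} with respect to $L$.
\end{proposition}

The proof occupies the rest of the paper. We use \cite[Theorem~2.5.12]{GLS} for $\Out(L)$, \cite[Proposition~4.9.1]{GLS} for the conjugacy and centralizers of field and graph-field automorphisms,
and \cite[Table~4.7.3A]{GLS} for graph automorphisms of order $3$. Ranks are taken from \cite[Theorem~4.10.3]{GLS}, and facts on small groups from \cite{Atlas}.

\subsection*{Rows (2)--(4)}

When $\Phi_L=L$, (Cycle) holds by Theorem \ref{known}(3). Then (Bound) asks that $m(B)+h(C_L(B))\leq h(L)$ for nontrivial $p$-outers $B$.
This is vacuous when $|\Lambda:L|$ is prime to $p$. Apart from the two excluded families, five groups remain.

\smallskip\noindent$\bullet$
$L=\Sz(32)$, $p=5$. Here $C_L(B)=5{:}4$, so $h(C_L(B))=-\infty$.

\smallskip\noindent$\bullet$
$L={}^2F_4(32)$, $p=5$. Here $h(L)=2$ by Theorem \ref{list}, and $C_L(B)={}^2F_4(2)$. The latter has Sylow subgroups $5^2$, and its elements of order $5$ have centralizers of order $100$.
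So distinct Sylow subgroups intersect trivially, and $h(C_L(B))=1$.

\smallskip\noindent$\bullet$
$L=\Omega_8^+(2)$ or ${}^3D_4(2)$, $p=3$. Here $|B|=3$, and $C_L(B)$ is $G_2(2)=\U_3(3).2$ or $\PGU_3(2)$. These have $h=1$ and $h=-\infty$ respectively.
The group $L$ has no strongly $3$-embedded subgroup \cite[Theorem~7.6.1]{GLS}, so $\mathcal A_3(L)$ is connected \cite[5.2]{Qui78}. With Theorem \ref{known}(3), this gives $h(L)\geq2$.

\smallskip\noindent$\bullet$
$L=\Ln_3(4)$, $p=3$, where $\Phi_L=\Aut(L)$. The $280$ Sylow $3$-subgroups intersect trivially. So $h(L)=1$, $\dim\HH_1(L)=279$, and all subgroups of $L$ have $h\leq1$. This gives (Bound).
The group $\Out(L)$ has a unique subgroup of order $3$, which is the image of a group $B$ of homologies. We have $C_L(B)\cong\mathrm{Alt}_5$, of index $336$, with $\dim\HH_1=9$. Lemma \ref{count} gives (Cycle).

\subsection*{Row (5)}

Here $p=3$, and (Cycle) holds by Theorem \ref{list}. Write $\Inndiag(L)=\bG^{\sigma^3}$, where $\bG$ is an adjoint simple algebraic group of rank $\ell$ in characteristic $2$, and $\bG^\sigma$ is the
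corresponding group over $\FF_2$. Then $\sigma$ induces a field automorphism $\varphi$ of order $3$ on $L$. For exactly the types in row (5), there is a maximal torus $\bT$ on which $\sigma$ acts as $t\mapsto t^{-2}$.
Put $S=\bT^\sigma\cong3^\ell$ and $M=O^{2'}(\bG^\sigma)$. Then $\bG^\sigma=MS$ and $|\bG^\sigma:M|\in\{1,3\}$.

\begin{lemma}\label{ftwo}
Suppose $\bG$ is not of type $A_1$, $A_2$ or $G_2$. If $M\leq Y\leq\bG^\sigma$, then $h(Y)<m_3(Y)$.
\end{lemma}

\begin{proof}
Put $S_0=S\cap M$. It contains $\gamma^\vee(\omega)$ for all roots $\gamma$, where $\omega$ is a primitive cube root of unity.

\medskip\noindent\textbf{Claim.} Distinct roots have distinct restrictions to $S_0$.

\medskip
Suppose that $\alpha\neq\beta$ agree on $S_0$. Then $\gen{\beta,\alpha^\vee}\equiv\gen{\alpha,\beta^\vee}\equiv2\pmod3$, which forces both numbers to be $-1$.
So $\alpha$, $\beta$ and $-\alpha-\beta$ are roots of equal length, all with the same restriction to $S_0$, and $\ell\geq3$. By irreducibility, some root $\gamma$ is neither in their plane nor orthogonal to it.
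The pairings of the three roots with $\gamma^\vee$ lie in $\{0,\pm c\}$, for some $c\in\{1,2\}$. They have sum zero and are not all zero. So they are $c,-c,0$ in some order, and are not all congruent mod $3$.
This contradiction proves the Claim.

\medskip
By the Claim, no root is trivial on $S_0$, and no nontrivial element of the Weyl group centralizes $S_0$. Hence $C_{\bG}(S_0)=\bT$. By \cite[Theorem~4.10.3]{GLS}, $S_0$ has rank $m_3(M)$, and every elementary abelian subgroup
of $M$ of this rank is conjugate to $S_0$. A subgroup of maximal rank in $Y$ meets $M$ in such a conjugate. So it is conjugate to $A:=S\cap Y$.

Let $F$ be a hyperplane of $A$. By the Claim, at most one pair $\pm\alpha$ of roots is trivial on $F$. Therefore $(C_{\bG}(F)^\circ)^\sigma$ has order $3^\ell$ or $2\cdot3^\ell$, and $S$ is its only Sylow $3$-subgroup.
Any conjugate of $A$ containing $F$ lies in a torus, hence in $C_{\bG}(F)^\circ$, and so equals $A$. Thus distinct subgroups of maximal rank in $Y$ share no hyperplane.
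It follows that $\partial$ is injective on the top degree of $K(Y)$.
\end{proof}

We now check (Bound) for a $3$-outer $B\not\leq\Inndiag(L)$. First suppose that $L=\Omega_8^+(8)$ and that $B$ contains a graph or graph-field automorphism.
Its centralizer is $G_2(8)$, $\PGU_3(8)$ or ${}^3D_4(2)$, of $3$-rank $2$. So $m(B)+h(C_L(B))\leq2+2=m_3(L)$.

In all other cases we may take $B=\gen{\varphi}\times D$, with $D=B\cap\Inndiag(L)\leq\bG^\sigma$. Put $Y=C_L(\varphi)=L\cap\bG^\sigma$. We must show that $h(C_Y(D))<m_3(C_L(D))$.

If $D=1$, this follows from Lemma \ref{ftwo}, except in types $A_1$, $A_2$, $G_2$. In types $A_1$ and $A_2$ we have $O_3(Y)\neq1$. In type $G_2$ we have $h(Y)=1<m_3(L)$.

Suppose $D\neq1$. Then $\bG^\sigma\not\leq L$, so $Y=M$ and $S\not\leq L$. But $S$ consists of cubes in $\bT^{\sigma^3}\cong(\ZZ/9)^\ell$. So $9$ divides $|\Inndiag(L):L|$, which means that $L=\U_n(8)$ with $9\mid n$.
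A generator of $D$ lifts to an element of $\GU_n(2)$ of order dividing $9$. Such an element is diagonal in some orthonormal basis for $\GU_n(8)$. Hence $m_3(C_L(D))\geq n-2=m_3(M)$.
Finally $h(C_M(D))<m_3(M)$, since otherwise $M$ would have $\QD_3$, contrary to Lemma \ref{ftwo}.

\subsection*{Row (6)}

Here (Bound) is automatic. We must prove $\QD_p$ for the $p$-extensions left open by Theorem \ref{list}. In each case $\Out(L)$ has at most one subgroup of order $p$. So the only possible proper $p$-extension is
$L\gen{\varphi}$, where $\varphi$ is the standard field automorphism of order $p$, or the standard graph automorphism in the case of ${}^3D_4(8)$. Note that $m_p(L\gen{\varphi})\leq m_p(L)+1$.

\medskip\noindent\textbf{Case 1.} \emph{$L={}^3D_4(q)$ with $q$ of order $3$ or $6$ mod $p$, or $L=E_8(q)$ with $q$ of order $8$ or $12$.}

Write $q=r^p$, $L=\bG^{\sigma^p}$ and $F=C_L(\varphi)=\bG^\sigma$. Then $r\equiv q\pmod p$ and $p\geq7$. The Sylow $p$-subgroups of $L$ and $F$ are abelian of rank $2$, and that of $F$ lies in a
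$\sigma$-stable maximal torus $\bT$ \cite[Theorem~4.10.2]{GLS}. Let $A\leq\bT^\sigma$ be elementary abelian of rank $2$. In $F$, and also in $L$, all such subgroups are conjugate. Put $a=|F:N_F(A)|$.

For $P\leq F$ of order $p$, let $n_P$ be the number of elementary abelian subgroups of rank $2$ in $F$ containing $P$. Any one of these acts on the set of all of them and fixes only itself. So $n_P\equiv1\pmod p$.
By Theorem \ref{list}, $K(F)$ has a nonzero $2$-cycle, and we may assume that it involves $\St(A)$. The boundary of a nonzero element of $\St(A)$ involves at least two subgroups of order $p$.
Hence $n_P\geq p+1$ for at least two of the $p+1$ subgroups $P<A$. Therefore
\[ \dim\HH_2(F)\geq\dim K_2(F)-\dim K_1(F)=a\Bigl(p-\sum_{P<A}\frac1{n_P}\Bigr)\geq a\,\frac{p-1}{p+1}\geq\frac a2. \]
On the other hand, $\dim\HH_2(L)\leq p\,|L:N_L(A)|$, and
\[ |N_L(A):N_F(A)|\geq|\bT^{\sigma^p}:\bT^\sigma|\geq\Bigl(\frac{r^p-1}{r+1}\Bigr)^4>2p. \]
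So $|L:F|\dim\HH_2(F)>\dim\HH_2(L)$. Lemma \ref{count} gives a nonzero cycle of degree $3$, as required.

\medskip\noindent\textbf{Case 2.} \emph{$p=3$ and $L={}^2F_4(q)$ with $q=r^3$.}

For any odd power $u$ of $2$, the group $G_u={}^2F_4(u)$ has one class of subgroups of order $3$, with centralizer $\SU_3(u)$ and normalizer $\SU_3(u){:}2$ \cite{Mal}. In particular its $3$-rank is $2$.
The noncentral elements of order $3$ in $\SU_3(u)$ have three distinct eigenvalues, and there are $|\SU_3(u)|/(u+1)^2$ of them. So each subgroup of order $3$ lies in $|\SU_3(u)|/6(u+1)^2\geq4$ subgroups $3^2$.
Hence $G_u$ has $a_u=|G_u|/48(u+1)^2$ subgroups $3^2$, and at most $a_u$ subgroups of order $3$. It follows that $2a_u\leq\dim\HH_2(G_u)\leq3a_u$.
As $2(q+1)^2>3(r+1)^2$, Lemma \ref{count} applies with $C_L(\varphi)=G_r$, and gives a nonzero cycle of degree $3$.

\medskip\noindent\textbf{Case 3.} \emph{$p=5$ and $L=E_8(q)$ with $q\equiv\pm2\pmod5$.}

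Here $m_5(L)=4$. By \cite[Table~5.1]{LSS}, $L$ has a subgroup $H$ of type $D_4(q^2)$, coming from a subsystem $D_4D_4$ whose factors are interchanged by the Frobenius map.
As $5\mid q^2+1$, we have $m_5(H)=4$. By Theorem \ref{list}, $h(H)=4$, so $L$ has $\QD_5$.

If $q=r^5$, choose the subsystem subgroup over $\FF_r$. Then $\varphi$ induces a field automorphism of $H$ with centralizer of type $D_4(r^2)$, which again has $5$-rank $4$.
By Theorem \ref{list}, $h(H\gen{\varphi})=5$, so $L\gen{\varphi}$ has $\QD_5$.

\medskip\noindent\textbf{Case 4.} \emph{$p=3$ and $L={}^3D_4(8)$.}

Here $m_3(L)=2$, and $L\gen{\varphi}$ contains $\SL_2(8)\times\bigl(\SL_2(8^3)\gen{\varphi}\bigr)$, with $\varphi$ inducing a field automorphism on $\SL_2(8^3)$.
By Theorem \ref{list} and \eqref{kunneth}, this subgroup has $h=1+2=3$.

\medskip\noindent\textbf{Case 5.} \emph{$p=3$ and $L$ is $\Omega^+_{2n}(8)$ with $n\geq5$ odd, $\Omega^-_{2n}(8)$ with $n\geq4$ even, or $E_6(8)$.}

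The $3$-rank of $L$ is $n-1$, $n-1$ or $4$, respectively. The group $C_L(\varphi)$ has a Levi subgroup containing $\Omega^+_{2n-2}(2)$, $\Omega^-_{2n-2}(2)$ or $\Omega_8^+(2)$, respectively.
This contains an elementary abelian $3$-group $S$ of rank $m_3(L)$. Let $U$ be the unipotent radical of the corresponding $\varphi$-invariant proper parabolic subgroup of $L$.
Then $C_{\Aut(L)}(U)\leq U$ by \cite[(13-2)]{GL}. So $U(S\times\gen{\varphi})$ is a solvable group with trivial $3$-core and $3$-rank $m_3(L)+1$. Theorem \ref{known}(2) now gives $\QD_3$ for $L\gen{\varphi}$.

\medskip
These cases exhaust the exceptions of Theorem \ref{list} lying in row (6). This completes the proof of Proposition \ref{table}.\qed

\end{document}
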